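\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\OI}{\overline{\mathcal O}}
\newcommand{\Ga}{\Gamma_\zeta}
\newcommand{\Gl}{\Gamma^{\mathfrak l}_\zeta}
\newcommand{\hT}{\widehat{\mathbb T}}
\newcommand{\Zm}{\mathbb Z^{m|n}_{\zeta-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
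\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[The Backelin functor and Fock space categorification]
{A direct approach to the Backelin functor and Fock space categorification
for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Cheng and Mazorchuk proved that the Backelin functor $\Ga$ for a type I
Lie superalgebra is a Serre quotient functor, and that for $\gl(m|n)$ it
categorifies the $q$-symmetrizer of a Fock space, with tilting and simple
objects giving the canonical and dual canonical bases. We give a shorter and
more elementary proof. The quotient property is deduced from one computation of
Whittaker vectors in a semisimple block of a Levi subalgebra, and the tilting
objects are found by restricting to the same subalgebra. No equivalence with
Harish-Chandra bimodules, structure theory of projective functors, twisting
functor or Ringel duality is used.
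\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\textbf{MSC 2010:} 17B10, 17B55.

\noindent\textbf{Keywords:} Lie superalgebra, Whittaker module, Backelin
functor, Serre quotient, tilting module, canonical basis.

\section{Introduction}

\subsection{Background}
Kostant \cite{Ko} described the modules over a semisimple Lie algebra on which
a maximal nilpotent subalgebra has a non-singular generalized character
$\zeta$. For an arbitrary character there are two classical ways to compare
such Whittaker modules with category $\mc O$. Mili\v{c}i\'c and Soergel
\cite{MS} pass through Harish-Chandra bimodules, in the spirit of Bernstein and
Gelfand \cite{BG}. Backelin \cite{B} completes a module in $\mc O$ and takes
the generalized $\zeta$-eigenspace, which defines an exact functor $\Ga$. Arias
and Backelin \cite{AB} identified the two constructions on a regular block and
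deduced that $\Ga$ is a quotient functor there.

\subsection{Whittaker categories and categorification}
Chen \cite{Ch1,Ch2} carried both constructions over to Lie superalgebras.
Building on this, Chen, Cheng and Mazorchuk studied a category $\mc W(\zeta)$
of Whittaker modules for a superalgebra of type I. Their main result
\cite[Theorem 37, Corollary 38, Theorem 44]{CCM} has two parts.
\begin{itemize}
\item[(A)] The functor $\Ga$ identifies $\mc W(\zeta)$ with an explicit Serre
quotient $\OI$ of $\mc O$. It is isomorphic to the functor $F_\zeta$ defined
through bimodules.
\item[(B)] For $\gl(m|n)$, these functors categorify the $q$-symmetrizer on the
Fock space. Tilting and simple objects of $\OI$ correspond to the canonical and
dual canonical bases of the $q$-symmetrized Fock space.
\end{itemize}
An extension beyond type I was obtained in \cite{CC}. For $\gl(m|n)$ and
non-singular $\zeta$, Brundan and Goodwin \cite{BrG} had earlier proved a
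quotient theorem for Whittaker coinvariants.

The proof of (A) in \cite{CCM} is indirect. The super versions of the
Bernstein--Gelfand and Mili\v{c}i\'c--Soergel equivalences show that $F_\zeta$
is a quotient functor. The theory of categories with full projective functors
\cite{Kh,MM} then gives $F_\zeta\cong\Ga$. For (B), the tilting objects of
$\OI$ are determined from the Lie algebra case \cite{FKM} by means of Frobenius
extensions, twisting functors and Ringel duality for two Borel subalgebras.

\subsection{Goals}
Our aim is to prove (A) and (B) without these tools. They appear below as
Theorems \ref{thm:A} and \ref{thm:B}.

Let $\fl$ be the Levi subalgebra determined by $\zeta$, and let $\nu$ be a
dominant weight whose stabilizer is the Weyl group of $\fl$. The main
observation is that the map
\[
\Ga:\Hom_{\g_0}(M_0(\nu),M)\longrightarrow\Hom_{\g_0}(\Ga M_0(\nu),\Ga M)
\]
is bijective for an elementary reason. Both sides can be read off from one
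eigenspace of the center of $\fl$. In the block of $\nu$, this eigenspace is a
direct sum of copies of a simple Verma module over $\fl$. Each copy supplies
one highest weight vector, and its completion supplies one Whittaker vector.
Tensoring with finite-dimensional modules then gives the quotient property, and
the isomorphism $F_\zeta\to\Ga$ is just evaluation. For (B), we observe that
the relevant tilting modules of $\mc O$ restrict to sums of
projective-injective $\fl$-modules. This yields both their standard flags and
their indecomposability in $\OI$.

Besides basic facts on category $\mc O$ and the Fock space, we quote four
results. Three are classical statements about Lie algebras, listed in
Section~\ref{sec:inputs}. The fourth is the Brundan--Kazhdan--Lusztig theorem
\cite{CLW}, which is the case $\zeta=0$ of (B) and is an input in \cite{CCM} as
well. No result of \cite{CCM} is used.

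Several steps have precedents. Lemmas \ref{lem:basic} and \ref{lem:verma} are
known from \cite{B,AB,Ch1}, and are reproved for completeness; the reduction to
$\fl$ in the second also occurs in \cite[Section 3.1]{CC}. Maps from standard
Whittaker modules to full duals of Verma modules were computed in \cite{BR,CC}.
The formal passage from projective objects to the quotient follows
\cite[Section 4]{BrG}. The length comparison in Lemma \ref{lem:norm} is the
usual one for translation functors. Constructing tilting modules from simple
Verma modules goes back to \cite{CI}, and studying $\OI$ through $\fl$ is in
the spirit of \cite{FKM}.

\subsection{Structure of the paper}
Section \ref{sec:prel} fixes notation. Section \ref{sec:can} treats canonical
bases, and Section \ref{sec:equiv}, which is independent of it, proves (A).
Tilting objects are determined in Section \ref{sec:tilt}, and (B) is proved in
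Section \ref{sec:cat}.

\section{Preliminaries}\label{sec:prel}

\subsection{}
We work over $\C$. Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a finite-dimensional
quasireductive Lie superalgebra of type I. Thus the even part $\g_0$ is
reductive and acts semisimply on the odd part $\g_{\bar1}=\g_{-1}\oplus\g_1$.
Modules are $\Z_2$-graded and homomorphisms are even. Highest weight modules
are named up to parity.

Fix a triangular decomposition $\g_0=\mf n_0^-\oplus\h\oplus\mf n_0$ with
simple roots $\Pi_0$, Weyl group $W$, Weyl vector $\rho_0$ and dot action
$w\cdot\la=w(\la+\rho_0)-\rho_0$. We use the Borel subalgebra
$\h+\mf n_0+\g_1$ of $\g$. All weights are integral. A weight $\la$ is
\emph{dominant} (\emph{anti-dominant}) if $\langle\la+\rho_0,\alpha^\vee\rangle$
is $\ge0$ ($\le0$) for all $\alpha\in\Pi_0$.

Fix a dominant weight $\nu$ and put
\[
\Pi_\nu=\{\alpha\in\Pi_0\mid\langle\nu+\rho_0,\alpha^\vee\rangle=0\},\qquad
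\Lambda(\nu)=\{\la\mid\langle\la+\rho_0,\alpha^\vee\rangle\le0
\text{ for all }\alpha\in\Pi_\nu\}.
\]
Let $\g_0=\mf u_0^-\oplus\fl\oplus\mf u_0$ be the parabolic decomposition given
by $\Pi_\nu$. Write $\fz$ for the center of $\fl$, $W_\nu$ for its Weyl group
and $w_\nu$ for the longest element of $W_\nu$. Put
$\mf n_\fl=\mf n_0\cap\fl$. Fix a character $\zeta$ of $\mf n_0$ that is
non-zero on a simple root space exactly when the root lies in $\Pi_\nu$. Then
$\zeta(\mf u_0)=0$.

\subsection{}\label{sec:O}
Let $\mc O$, $\mc O_0$ and $\mc O(\fl)$ be the integral BGG categories of $\g$,
$\g_0$ and $\fl$. Verma, simple and indecomposable projective modules are
denoted by $M(\la)$, $L(\la)$ and $P(\la)$, with a subscript $0$ or $\fl$ in
the last two categories. Let $\mc F$ and $\mc F_0$ consist of the
finite-dimensional weight modules over $\g$ and $\g_0$. Put
$\Ind=\Ind_{\g_0}^\g$. As a $\g_0$-module, $\Ind X$ is naturally isomorphic to
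$\bigwedge\g_{\bar1}\otimes X$. In particular, every $E\in\mc F_0$ is a
$\g_0$-summand of a module in $\mc F$.

We use the following facts from \cite[Chapters 1, 3, 4]{Hu}, for both $\g_0$
and $\fl$. The composition factors of $M_0(\la)$ have highest weights
$\mu\le\la$ in $W\cdot\la$. The module $M_0(\la)$ is projective for dominant
$\la$ and simple for anti-dominant $\la$. Tensoring with $E\in\mc F_0$
preserves projectives and injectives, and $E\otimes M_0(\la)$ has a Verma flag
in which $M_0(\mu)$ occurs $\dim E_{\mu-\la}$ times.

The $\fz$-weight spaces $M^c$, $c\in\fz^*$, of a module $M\in\mc O_0$ will be
called its \emph{layers}. We write $M^{[\la]}$ for the layer with
$c=\la|_\fz$. Layers lie in $\mc O(\fl)$, because
$M_0(\la)=U(\mf u_0^-)\otimes M_\fl(\la)$ as an $\fl$-module and
$U(\mf u_0^-)$ has finite-dimensional $\fz$-weight spaces.

\subsection{}
Let $\mc I\subseteq\mc O$ be the Serre subcategory generated by the $L(\la)$
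with $\la\notin\Lambda(\nu)$. For $\alpha\in\Pi_0$, call a module
\emph{$\alpha$-finite} if it is locally finite over the copy of $\mf{sl}_2$
attached to $\alpha$. The module $L_0(\la)$ is $\alpha$-finite exactly when
$\langle\la,\alpha^\vee\rangle\ge0$. Since $L(\la)$ contains $L_0(\la)$ and is
a quotient of $\Ind L_0(\la)$, we have
\begin{equation}\label{eq:finite}
L(\la)\in\mc I\iff L(\la)\text{ is $\alpha$-finite for some }\alpha\in\Pi_\nu.
\end{equation}

Let $\pi:\mc O\to\OI=\mc O/\mc I$ be the quotient functor
\cite[Chapitre III]{Ga}. Every exact functor that kills $\mc I$ factors
uniquely through an exact functor on $\OI$. By definition,
\begin{equation}\label{eq:quot}
\Hom_{\OI}(\pi M,\pi N)=\varinjlim\Hom_{\mc O}(M',N/N'),\qquad
M/M',\ N'\in\mc I.
\end{equation}
This is $\Hom_{\mc O}(M,N)$ if $M$ has no non-zero quotient in $\mc I$ and $N$
has no non-zero submodule in $\mc I$.

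\subsection{}
Let $J$ be the kernel of $\zeta:U(\mf n_0)\to\C$. For $M$ in $\mc O$ or
$\mc O_0$, put
\[
\ov M=\prod_\la M_\la,\qquad
\Ga M=\{v\in\ov M\mid J^kv=0\text{ for some }k\}.
\]
By the PBW and Engel theorems, it is equivalent to require that each
$x-\zeta(x)$, $x\in\mf n_0$, act nilpotently on $v$. As $\mf n_0$ acts
nilpotently on $\g$, the space $\Ga M$ is a submodule of $\ov M$. This defines
the \emph{Backelin functor}. It commutes with restriction to $\g_0$. Its
analogue for $\fl$ is denoted by $\Gl$.

Let $\chi$ be the central character of $M_\fl(\nu)$, and set
\[
Y=\bigl(U(\fl)/U(\fl)\ker\chi\bigr)\otimes_{U(\mf n_\fl)}\C_\zeta,\qquad
M_0(\nu,\zeta)=\Ind_{\fl+\mf u_0}^{\g_0}Y.
\]
We regard $M_0(\nu)$ and $M_0(\nu,\zeta)$ as purely even. The category
$\mc W(\zeta)$ is the full subcategory of $\g$-modules formed by the cokernels
of maps between modules $V\otimes\Ind M_0(\nu,\zeta)$, $V\in\mc F$.

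For $M$ in $\mc O$ or $\mc O_0$, let $\mc L(M)=\mc L(M_0(\nu),M)$ be the sum of
those submodules of $\Hom_\C(M_0(\nu),M)$, under the adjoint action of $\g_0$,
that lie in $\mc F_0$. It is a bimodule, and one defines
\[
F_\zeta M=\mc L(M)\otimes_{U(\g_0)}M_0(\nu,\zeta).
\]

\subsection{}\label{sec:inputs}
For an $\fl$-module $N$, let $\Wh(N)$ be the space of vectors on which
$\mf n_\fl$ acts by $\zeta$. We quote three classical results.
\begin{itemize}
\item[(C1)] (Artin--Rees.) Let $A\subseteq B$ be finitely generated right
$U(\mf n_0)$-modules. For each $k$ there is $r$ with
$A\cap BJ^r\subseteq AJ^k$. This holds because $J$ has a centralizing sequence
of generators \cite[Section 4.2]{MR}.
\item[(C2)] (Kostant \cite[Sections 3, 4]{Ko}; see also \cite{MS2}.) Let $N$ be
an $\fl$-module with central character $\chi$ on which all $x-\zeta(x)$,
$x\in\mf n_\fl$, are locally nilpotent. Then $N$ is a direct sum of
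$\dim\Wh(N)$ copies of $Y$.
\item[(C3)] The action map $U(\g_0)\to\mc L(M_0(\nu))$ is surjective
\cite[6.9]{Ja}.
\end{itemize}
The last one is needed only for the assertions about $F_\zeta$.

\section{Fock spaces and canonical bases}\label{sec:can}

In this section $\g=\gl(m|n)$. Then $W_\nu\subseteq\mf S_m\times\mf S_n$ is a
product of symmetric groups of intervals in $\{1,\dots,m+n\}$, which we call
\emph{blocks}. Our normalizations are those of \cite[Section 3]{CCM}.

\subsection{Bruhat order}
Let $\Z^{m|n}$ be the set of functions $f:\{1,\dots,m+n\}\to\Z$. Put
$\sigma_i=1$ for $i\le m$ and $\sigma_i=-1$ for $i>m$. For $1\le j\le m+n+1$
and $a\in\Z$, set
\[
c_f(j,a)=\sum_{i\ge j,\ f(i)\le a}\sigma_i,\qquad \deg f=f(1)+\dots+f(m).
\]
The \emph{Bruhat order} is given by $g\preceq f$ if $c_g(j,a)\le c_f(j,a)$ for
all $j,a$, with equality for $j=1$. The conditions for $j=1$ and $j=m+1$ show
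that $g\preceq f$ implies $\deg g\le\deg f$, and that only finitely many
$g\preceq f$ have a given degree.

Let $\Zm$ consist of those $f$ for which $\sigma_if(i)$ is weakly increasing on
each block. The orbit $fW_\nu$ contains a unique $f^-\in\Zm$. Put
$f^+=f^-w_\nu$, so that $f^-\preceq f\preceq f^+$. Let $d(f)$ be the least
length of an element $\tau\in W_\nu$ with $f=f^-\tau$. If $s\in W_\nu$ is a
simple reflection and $f\prec fs$, then $d(fs)=d(f)+1$.

\begin{lem}\label{lem:order}
If $g\preceq f$, then $g^-\preceq f^-$.
\end{lem}
\begin{proof}
Let $\{p,\dots,r-1\}$ be a block. The numbers $c_f(p,a)$ and $c_f(r,a)$ depend
only on $fW_\nu$. Within the block, the values of $f^-$ that are at most $a$
come first if $p\le m$, and last if $p>m$. Hence, for $p\le j\le r$,
\[
c_{f^-}(j,a)=\begin{cases}
\max\{c_f(p,a)-(j-p),\ c_f(r,a)\},&p\le m,\\
\max\{c_f(p,a),\ c_f(r,a)-(r-j)\},&p>m.
\end{cases}
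\]
Both expressions are monotone in $c_f$.
\end{proof}

\subsection{The Fock space}
We recall the setting of \cite[Section 2]{Br1} and \cite[Section 3]{CLW}. Let
$\mathbb V$ be the natural $U_q(\gl_\infty)$-module and $\mathbb W$ its
restricted dual. The space $\mathbb V^{\otimes m}\otimes\mathbb W^{\otimes n}$
has a monomial basis $M_f$, $f\in\Z^{m|n}$. We take as its completion $\hT$ the
space of formal sums of the $M_f$ that have, for each $k$, finitely many terms
of degree at least $k$. The Hecke algebra of $\mf S_m\times\mf S_n$, with
$(H_s-q^{-1})(H_s+q)=0$, acts by $U_q(\gl_\infty)$-endomorphisms:
\begin{equation}\label{eq:hecke}
M_fH_s=\begin{cases}
M_{fs},&f\prec fs,\\
q^{-1}M_f,&f=fs,\\
M_{fs}-(q-q^{-1})M_f,&f\succ fs.
\end{cases}
\end{equation}
There is a continuous anti-linear bar involution on $\hT$, compatible with
$\ov{H_s}=H_s^{-1}$, for which $\ov{M_f}-M_f$ involves only $M_g$ with
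$g\prec f$. The canonical and dual canonical bases consist of the unique
bar-invariant elements
\[
T_f\in M_f+\sum_{g\prec f}q\Z[q]M_g,\qquad
L_f\in M_f+\sum_{g\prec f}q^{-1}\Z[q^{-1}]M_g.
\]

\subsection{Canonical bases after symmetrization}
The \emph{$q$-symmetrizer}
$S_\zeta=\sum_{x\in W_\nu}q^{\ell(w_\nu)-\ell(x)}H_x$ is bar-invariant, and
$H_sS_\zeta=q^{-1}S_\zeta$ for simple $s\in W_\nu$ \cite[Proposition 2.9]{So}.
Put $\hT_\zeta=\hT S_\zeta$, and let $\phi_\zeta:\hT\to\hT_\zeta$ be right
multiplication by $S_\zeta$. It commutes with the bar involution.

For a standard parabolic subgroup $W'$ with longest element $w'$, the
polynomial $[W']=\sum_{x\in W'}q^{\ell(w')-2\ell(x)}$ is bar-invariant. For
$g\in\Zm$ with stabilizer $W_g\subseteq W_\nu$, define
\[
\widetilde N_g=M_gS_\zeta,\qquad N_g=\frac{[W_\nu]}{[W_g]}\widetilde N_g.
\]
From \eqref{eq:hecke} and the decomposition of $W_\nu$ into cosets of $W_g$, we
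get
\begin{equation}\label{eq:phi}
\phi_\zeta(M_h)=q^{-d(h)}\widetilde N_{h^-},\qquad
\frac{[W_\nu]}{[W_g]}=\sum_{h\in gW_\nu}q^{d(g^+)-2d(h)}.
\end{equation}
The $\widetilde N_g$ are non-zero and have disjoint supports. So they form a
topological basis of $\hT_\zeta$, as do the $N_g$.

In the next proof, the dual canonical basis is treated as in \cite{CCM}. For
the canonical basis we use a familiar argument from Kazhdan--Lusztig theory;
compare \cite{So}.

\begin{prop}\label{prop:can}
For $f\in\Zm$ there are unique bar-invariant elements
\[
\mc T_f\in N_f+\sum_{g\prec f}q\Z[q]N_g,\qquad
\mc L_f\in\widetilde N_f+\sum_{g\prec f}q^{-1}\Z[q^{-1}]\widetilde N_g,
\]
where $g$ runs over $\Zm$. They are $\mc T_f=\phi_\zeta(T_{f^+})$ and
$\mc L_f=\phi_\zeta(L_f)$.
\end{prop}
\begin{proof}
By \eqref{eq:phi} and $h^-\preceq h$, the bar involution is unitriangular in
each of the bases $M_g$, $\widetilde N_g$, $N_g$. The support of a non-zero
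element has a maximal member, since its part of top degree is finite. If the
element is bar-invariant, so is the coefficient at such a member. That
coefficient therefore lies in neither $q\Z[q]$ nor $q^{-1}\Z[q^{-1}]$. This
proves uniqueness. By \eqref{eq:phi}, $\phi_\zeta(L_f)$ has the form required
of $\mc L_f$.

Write $T_{f^+}=\sum_ht_hM_h$, and let $s\in W_\nu$ be simple. Since
$H_s-q^{-1}$ is bar-invariant, so is
\[
T_{f^+}(H_s-q^{-1})=\sum_{h\prec hs}(t_h-qt_{hs})(M_{hs}-q^{-1}M_h).
\]
Here $h\ne f^+$, so $t_h-qt_{hs}\in q\Z[q]$. A maximal member of the support
would be one of the $hs$. Hence the sum vanishes, and $t_h=qt_{hs}$ whenever
$h\prec hs$. Iterating gives $t_h=q^{d(h^+)-d(h)}t_{h^+}$. Now \eqref{eq:phi}
yields
\[
\phi_\zeta(T_{f^+})=\sum_{g\in\Zm}t_{g^+}N_g.
\]
By Lemma \ref{lem:order}, this has the form required of $\mc T_f$.
\end{proof}

\section{Equivalence of categories}\label{sec:equiv}

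In this section $\g$ is any quasireductive Lie superalgebra of type I.

\begin{thm}\label{thm:A}
\leavevmode
\begin{itemize}
\item[(1)] The functor $\Ga$ is exact, vanishes precisely on $\mc I$, and
induces an equivalence $\ov\Gamma_\zeta:\OI\to\mc W(\zeta)$.
\item[(2)] The functors $F_\zeta$ and $\Ga$ are isomorphic.
\end{itemize}
Thus $\mc W(\zeta)$ is abelian, and both functors $\mc O\to\mc W(\zeta)$ have
the universal property of the Serre quotient by $\mc I$.
\end{thm}

The proof is given in Section \ref{sec:proofA}. Its main step is Proposition
\ref{prop:key}.

\subsection{The Backelin functor}

\begin{lem}\label{lem:basic}
The functor $\Ga$ is exact. For $M\in\mc O_0$ and $E\in\mc F_0$, we have
\[
\Ga(E\otimes M)=E\otimes\Ga M,\qquad \Ga\Ind M\cong\Ind\Ga M,\qquad
\Ga M\subseteq\bigoplus_c\Gl(M^c).
\]
For $E\in\mc F$ and $M\in\mc O$, the first formula is an equality of
$\g$-modules.
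\end{lem}
\begin{proof}
The restricted dual $B=\bigoplus_\la M_\la^*$ is a finitely generated right
$U(\mf n_0)$-module, and $\Ga M$ consists of the functionals on $B$ that kill
some $BJ^k$. Left exactness is clear. If $A\subseteq B$ is a submodule, then by
(C1) a functional on $A$ killing $AJ^k$ extends to a functional on $B$ killing
some $BJ^r$. Hence $\Ga$ preserves surjections.

We have $\ov{E\otimes M}=E\otimes\ov M$. As $\mf n_0$ acts nilpotently on $E$,
it follows that $E\otimes\Ga M\subseteq\Ga(E\otimes M)$. For the same reason,
the contraction $E^*\otimes\Ga(E\otimes M)\to\ov M$ takes values in $\Ga M$,
which gives the opposite inclusion. The case $E=\bigwedge\g_{\bar1}$ shows that
the natural $\g$-map $\Ind\Ga M\to\Ga\Ind M$ is bijective.

Finally, the subspace $(B/BJ^k)^*$ of $\ov M$ is finite-dimensional. It is
$\fz$-stable because $[\fz,\mf n_0]\subseteq\mf u_0\subseteq J$. It is
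therefore spanned by $\fz$-eigenvectors, and each of these lies in some
$\Gl(M^c)$.
\end{proof}

Put $S=M_\fl(\nu)=M_0(\nu)^{[\nu]}$. For $\fl$ the weight $\nu$ is both
dominant and anti-dominant, so $S$ is simple and projective in $\mc O(\fl)$.
Being simple, $S$ is also a dual Verma module. Its restricted dual is therefore
freely generated over $U(\mf n_\fl)$ by the line $S_\nu^*$. Consequently,
taking the component of weight $\nu$ is a bijection
\begin{equation}\label{eq:wh}
\Wh(\ov S)\xrightarrow{\ \sim\ }S_\nu.
\end{equation}
Fix a highest weight vector $v\in S_\nu$, and let $w\in\Wh(\ov S)$ correspond
to it.

\begin{lem}\label{lem:verma}
The module $\Ga M_0(\nu)$ is generated by $w$ and is isomorphic to
$M_0(\nu,\zeta)$.
\end{lem}
\begin{proof}
By \eqref{eq:wh} and (C2), the module $\Gl S$ is isomorphic to $Y$ and is
generated by $w$. Lemma \ref{lem:basic}, applied to $\g_0$ and then to $\fl$,
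gives
\[
\Ga M_0(\nu)\subseteq\bigoplus_c\Gl\bigl(U(\mf u_0^-)^c\otimes S\bigr)
=U(\mf u_0^-)\otimes\Gl S.
\]
On the other hand, $\mf u_0$ kills $\Gl S$, so $\Gl S$ lies in the
$\g_0$-module $\Ga M_0(\nu)$. The inclusion is thus an equality, and its
right-hand side is $\Ind_{\fl+\mf u_0}^{\g_0}Y$.
\end{proof}

\subsection{Homomorphisms from the dominant Verma module}
Let $(\cdot,\cdot)$ be the form on weights induced by the Killing form of
$[\g_0,\g_0]$. It is positive semidefinite on integral weights and positive
definite on the root lattice. In this subsection, $\le$ is the order defined by
the positive roots of $\g_0$.

\begin{lem}\label{lem:norm}
If $\mu\le\la$ and $\mu\in W\cdot\la$, then $|\mu-\nu|\ge|\la-\nu|$. Equality
holds if and only if $\mu|_\fz=\la|_\fz$.
\end{lem}
\begin{proof}
Since $|\mu+\rho_0|=|\la+\rho_0|$, we have
$|\mu-\nu|^2-|\la-\nu|^2=2(\la-\mu,\nu+\rho_0)$. This is non-negative, and it
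vanishes exactly when $\la-\mu$ is a sum of roots in $\Pi_\nu$.
\end{proof}

\begin{prop}\label{prop:key}
For every $M\in\mc O_0$, the functor $\Ga$ gives a bijection
\[
\Hom_{\g_0}(M_0(\nu),M)\xrightarrow{\ \sim\ }\Hom_{\g_0}(\Ga M_0(\nu),\Ga M).
\]
\end{prop}
\begin{proof}
An element of $U(\g_0)$ that kills a module also kills its completion. We may
therefore assume that $M$ is purely even and has the generalized central
character of $M_0(\nu)$. Its composition factors $L_0(\mu)$ then satisfy
$\mu\in W\cdot\nu$, and all its weights are $\le\nu$.

By Lemma \ref{lem:norm} with $\la=\nu$, only the factors $L_0(\nu)$ contribute
to the layer $M^{[\nu]}$. Each contributes a copy of $S$. As $S$ is projective,
$M^{[\nu]}$ is a direct sum of copies of $S$. Consider the maps
\[
\Hom_{\g_0}(M_0(\nu),M)\longrightarrow\Hom_{\g_0}(\Ga M_0(\nu),\Ga M)
\longrightarrow\Wh\bigl(\ov{M^{[\nu]}}\bigr)\longrightarrow M_\nu.
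\]
The second is evaluation at $w$, and is injective by Lemma \ref{lem:verma}. The
third takes the component of weight $\nu$, and is bijective by \eqref{eq:wh}.
The composite is $\varphi\mapsto\varphi(v)$, and is bijective because $\mf n_0$
kills $M_\nu$. Hence the first map is bijective.
\end{proof}

\begin{lem}\label{lem:gen}
For $\la\in\Lambda(\nu)$, the module $L_0(\la)$ is a quotient of
$E\otimes M_0(\nu)$ for some $E\in\mc F_0$.
\end{lem}
\begin{proof}
Let $E$ be simple with extremal weight $\la-\nu$. The module
$P=E\otimes M_0(\nu)$ is projective. Since $\nu$ is the largest weight in
$W\cdot\nu$, for every $\mu$ we have
\[
\dim\Hom_{\g_0}(P,M_0(\mu))=[E^*\otimes M_0(\mu):L_0(\nu)]=\dim E_{\mu-\nu}.
\]
Thus $P$ maps non-trivially to $M_0(\la)$, hence to one of its composition
factors $L_0(\mu)$, and hence to $M_0(\mu)$. So $\mu-\nu$ is a weight of $E$,
and $|\mu-\nu|\le|\la-\nu|$. By Lemma \ref{lem:norm}, the factor $L_0(\mu)$
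contributes to the layer $M_0(\la)^{[\la]}=M_\fl(\la)$. This layer is simple
because $\la\in\Lambda(\nu)$. Therefore $\mu=\la$.
\end{proof}

\subsection{The quotient property}\label{sec:proofA}
Let $\mc Q$ be the class of modules $Q_V=V\otimes\Ind M_0(\nu)$, $V\in\mc F$.
They are projective in $\mc O$, and $\mc Q$ is closed under finite direct sums.
Lemmas \ref{lem:basic} and \ref{lem:verma} give
\begin{equation}\label{eq:GQ}
\Ga Q_V\cong V\otimes\Ind\Ga M_0(\nu)\cong V\otimes\Ind M_0(\nu,\zeta).
\end{equation}
For $M\in\mc O$, adjunction gives
\begin{equation}\label{eq:adj}
\Hom_\g(Q_V,M)=\Hom_{\g_0}(V\otimes M_0(\nu),M)=\Hom_{\g_0}(V,\mc L(M)).
\end{equation}

\begin{cor}\label{cor:Q}
Let $M\in\mc O$.
\begin{itemize}
\item[(1)] The map $\Ga:\Hom_\g(Q,M)\to\Hom_\g(\Ga Q,\Ga M)$ is bijective for
all $Q\in\mc Q$.
\item[(2)] The following are equivalent: {\rm(a)} $M\in\mc I$; {\rm(b)}
$\Ga M=0$; {\rm(c)} $\Hom_\g(Q,M)=0$ for all $Q\in\mc Q$.
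\item[(3)] There is a complex $Q'\to Q\to M\to0$ with $Q,Q'\in\mc Q$ whose
homology at $Q$ and at $M$ lies in $\mc I$.
\item[(4)] For $Q\in\mc Q$ we have $\Hom_{\OI}(\pi Q,\pi M)=\Hom_\g(Q,M)$, and
$\pi Q$ is projective.
\end{itemize}
\end{cor}
\begin{proof}
(1) For an even $\g_0$-module $X$, the $\g$-maps
$\varphi:V\otimes\Ind X\to N$ correspond bijectively to the $\g_0$-maps
$\varphi^\flat:X\to V^*\otimes N$, where
$\varphi^\flat(x)(y)=\varphi(y\otimes1\otimes x)$. Under the identifications of
Lemma \ref{lem:basic}, this formula gives
$(\Ga\varphi)^\flat=\Ga(\varphi^\flat)$. Now apply Proposition \ref{prop:key}
to $V^*\otimes M$.

(2) By exactness we may take $M=L(\la)$. Assume (a). By \eqref{eq:finite}, $M$
is $\alpha$-finite for some $\alpha\in\Pi_\nu$. Then $\ov M$ is a product of
finite-dimensional strings $\bigoplus_{k\in\Z}M_{\mu+k\alpha}$, on each of
which a root vector $e_\alpha$ is nilpotent. Since $\zeta(e_\alpha)\ne0$, the
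operator $e_\alpha-\zeta(e_\alpha)$ is injective on $\ov M$. This gives (b),
and (b) implies (c) by (1). If (a) fails, then Lemma \ref{lem:gen} gives a
non-zero map $E\otimes M_0(\nu)\to L_0(\la)\subseteq M$. As $E$ is a
$\g_0$-summand of some $V\in\mc F$, (c) fails by \eqref{eq:adj}.

(3) Choose $Q\to M$ with image of maximal length. By projectivity its cokernel
satisfies (c), and so lies in $\mc I$. Repeat this with the kernel in place of
$M$.

(4) By (2), $Q$ has no non-zero quotient in $\mc I$, and the exact functor
$\Hom_\g(Q,-)$ kills $\mc I$. The equality follows from \eqref{eq:quot}. It
shows that $\Hom_{\OI}(\pi Q,-)$ is the functor induced by $\Hom_\g(Q,-)$,
which is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) By Lemma \ref{lem:basic} and Corollary \ref{cor:Q}(2), $\Ga$ is exact with
kernel $\mc I$. It induces an exact functor $\ov\Gamma_\zeta$ from $\OI$ to
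$\g$-modules. For $M\in\mc O$, Corollary \ref{cor:Q}(3) provides exact
sequences
\[
\pi Q'\to\pi Q\to\pi M\to0,\qquad \Ga Q'\to\Ga Q\to\Ga M\to0.
\]
Apply $\Hom(-,\pi N)$ to the first and $\Hom(-,\Ga N)$ to the second. Parts (1)
and (4) of the corollary identify both $\Hom(\pi M,\pi N)$ and
$\Hom(\Ga M,\Ga N)$ with the kernel of $\Hom_\g(Q,N)\to\Hom_\g(Q',N)$,
compatibly with $\ov\Gamma_\zeta$. So $\ov\Gamma_\zeta$ is fully faithful.

By \eqref{eq:GQ}, the second sequence shows that $\Ga M\in\mc W(\zeta)$.
Conversely, an object of $\mc W(\zeta)$ is the cokernel of a map
$\Ga Q'\to\Ga Q$ with $Q,Q'\in\mc Q$. By Corollary \ref{cor:Q}(1), this map is
$\Ga\varphi$ for some $\varphi$. The object is then
$\Ga(\operatorname{coker}\varphi)$.

(2) An element $\varphi\in\mc L(M)$ lies in an adjoint submodule
$E\in\mc F_0$. It is thus a finite sum of weight-homogeneous maps, and extends
to a map $\ov\varphi$ of completions. Applying $\Ga$ to the evaluation map
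$E\otimes M_0(\nu)\to M$ shows that $\ov\varphi$ sends $\Ga M_0(\nu)$ into
$\Ga M$. Using Lemma \ref{lem:verma}, we obtain a natural homomorphism
\[
\epsilon_M:F_\zeta M=\mc L(M)\otimes_{U(\g_0)}\Ga M_0(\nu)\longrightarrow\Ga M,
\qquad\varphi\otimes x\mapsto\ov\varphi(x).
\]
As a linear map it depends only on the $\g_0$-module $M$.

Since \eqref{eq:adj} holds for all $V\in\mc F$, the functor $\mc L$ is exact
and kills $\mc I$. Hence $F_\zeta$, like $\Ga$, makes the complex of Corollary
\ref{cor:Q}(3) exact. So it suffices to prove that $\epsilon_Q$ is bijective
for $Q\in\mc Q$. Over $\g_0$, such a $Q$ has the form $E\otimes M_0(\nu)$. The
contraction argument of Lemma \ref{lem:basic} gives
$\mc L(E\otimes M)=E\otimes\mc L(M)$ as right modules, and then
$\epsilon_{E\otimes M}=1\otimes\epsilon_M$. This leaves the case $M=M_0(\nu)$.
Here $x\mapsto1\otimes x$ is a right inverse of $\epsilon_M$, and it is
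surjective by (C3). Thus $\epsilon_M$ is bijective.
\end{proof}

\section{Tilting modules}\label{sec:tilt}

From now on $\g=\gl(m|n)$. As is usual for the Fock space, we replace $\mc O$
by the direct summand in which all weights lie in
$\bigoplus_i\Z\varepsilon_i$ and the $\la$-weight space has parity
$\la_{m+1}+\dots+\la_{m+n}$. We restrict $\Lambda(\nu)$, $\OI$ and
$\mc W(\zeta)$ accordingly, and replace each $Q\in\mc Q$ by its component in
this summand. The order $\le$ now refers to all positive roots of $\g$.

\subsection{Standard and tilting objects}\label{sec:std}
We need the following basic facts on $\mc O$; see \cite{Br2,CCC}. There is a
duality $(-)^\vee$ fixing the simple modules. We have
$\Ext^1_{\mc O}(M(\la),M(\mu)^\vee)=0$ for all $\la,\mu$, and
$\Ext^1_{\mc O}(M(\la),M(\mu))=0$ unless $\la<\mu$. A module with both a Verma
flag and a dual Verma flag is a direct sum of indecomposable such modules
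$T(\mu)$, where $\mu$ is the largest weight of $T(\mu)$. The functor $\Ind$,
which is isomorphic to coinduction, preserves both kinds of flag.

For $\fl$ we use \cite[Sections 4.10, 7.16]{Hu}. The indecomposable
projective-injective modules in $\mc O(\fl)$ are the $P_\fl(\la)$ with
$\la\in\Lambda(\nu)$. A Verma flag of such a $P_\fl(\la)$ consists of the
$M_\fl(\mu)$, $\mu\in W_\nu\cdot\la$, each taken once. Each of these
$M_\fl(\mu)$ has socle $M_\fl(\la)$, and no other composition factor has its
highest weight in $\Lambda(\nu)$.

Put $\mf u=\mf u_0+\g_1$ and $\mf p=\fl+\mf u$. For $\la\in\Lambda(\nu)$, let
$\Delta'(\la)=\Ind_{\mf p}^\g P_\fl(\la)$. The \emph{standard} and
\emph{proper costandard} objects of $\OI$ are
\[
\Delta(\la)=\pi\Delta'(\la),\qquad\ov\nabla(\la)=\pi(M(\la)^\vee).
\]
For $\mu\in W_\nu\cdot\la$, each composition factor of $M_\fl(\mu)/M_\fl(\la)$
is $\alpha$-finite for some $\alpha\in\Pi_\nu$. Induction from $\mf p$
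preserves $\alpha$-finiteness, so $M(\mu)/M(\la)\in\mc I$. Dualizing, we get
\begin{equation}\label{eq:nabla}
\pi(M(\mu)^\vee)\cong\ov\nabla(\la)\qquad
(\la\in\Lambda(\nu),\ \mu\in W_\nu\cdot\la).
\end{equation}
An object of $\OI$ is \emph{tilting} if it has both a $\Delta$-flag and a
$\ov\nabla$-flag.

\begin{prop}\label{prop:tilt}
Let $\la\in\Lambda(\nu)$. Up to isomorphism, exactly one indecomposable tilting
object $T^{\OI}(\la)$ has a $\Delta$-flag beginning with the subobject
$\Delta(\la)$. It is $\pi T(w_\nu\cdot\la)$.
\end{prop}

We prove this after two lemmas.

\subsection{Restriction to the Levi subalgebra}
Call $X\in\mc O$ \emph{good} if all its layers are projective-injective in
$\mc O(\fl)$. We record three properties.
\begin{itemize}
\item[(G1)] Direct summands of good modules are good. If the middle term and
one end of a short exact sequence are good, then so is the other end, because
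the sequence splits on each layer.
\item[(G2)] The modules $\Delta'(\la)$ and the modules in $\mc Q$ are good. So
is $\Ind(E\otimes M_0(\kappa))$ for $E\in\mc F_0$ and
$W_\nu\cdot\kappa=\{\kappa\}$. Indeed, their layers are summands of tensor
products of finite-dimensional $\fl$-modules with $P_\fl(\la)$, with
$M_\fl(\nu)=P_\fl(\nu)$, or with $M_\fl(\kappa)=P_\fl(\kappa)$.
\item[(G3)] A good module has no non-zero quotient in $\mc I$. Indeed, by
\eqref{eq:finite}, no layer of a simple module in $\mc I$ has a Verma module
$M_\fl(\la)$ as a composition factor.
\end{itemize}
Fix a diagonal integer matrix $z\in\fz$ with positive eigenvalues on $\mf u$.

\begin{lem}\label{lem:flag}
Let $X$ be a good module with a Verma flag, and let $X^c$ be a non-zero layer
with $c(z)$ maximal. For each summand $P_\fl(\la)$ of $X^c$, the module $X$ has
a $\Delta'$-flag beginning with $\Delta'(\la)$.
\end{lem}
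\begin{proof}
If $\mu<\mu'$ are weights of $X$ and $\mu|_\fz=c$, then $\mu'|_\fz=c$ by
maximality. We can therefore reorder the Verma flag so that the $M(\mu)$ with
$\mu|_\fz=c$ come first. They form a submodule $X'$ generated by $X^c$, and
their layers $M_\fl(\mu)$ form a flag of $X^c$. As $\mf uX^c=0$, there is a
surjection $\Ind_{\mf p}^\g X^c\to X'$. The characters agree, so it is an
isomorphism. Hence $X'$ is a direct sum of modules $\Delta'(\la')$, one for
each summand $P_\fl(\la')$ of $X^c$. By (G1) and (G2), $X/X'$ is good. It has a
shorter Verma flag, and induction finishes the proof.
\end{proof}

\begin{lem}\label{lem:ext}
For $\la,\mu\in\Lambda(\nu)$, we have
$\Ext^1_{\OI}(\Delta(\la),\ov\nabla(\mu))=0$.
\end{lem}
\begin{proof}
By Corollary \ref{cor:Q}(3) and (G3), there is a surjection $Q\to\Delta'(\la)$
with $Q\in\mc Q$. Its kernel $R$ is good, and so has no non-zero quotient in
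$\mc I$. The socle $L(\mu)$ of $M(\mu)^\vee$ is not in $\mc I$. By
\eqref{eq:quot}, every morphism $\pi R\to\ov\nabla(\mu)$ therefore comes from a
map $R\to M(\mu)^\vee$. This map extends to $Q$, since $\Delta'(\la)$ has a
Verma flag. As $\pi Q$ is projective, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tilt}]
Put $\mu=w_\nu\cdot\la$, so that $\langle\mu+\rho_0,\alpha^\vee\rangle\ge0$ for
$\alpha\in\Pi_\nu$. Choose $\kappa\in\bigoplus_i\Z\varepsilon_i$ such that
$\langle\kappa+\rho_0,\alpha^\vee\rangle$ is zero for $\alpha\in\Pi_\nu$ and
sufficiently negative for the other $\alpha\in\Pi_0$. The sum $2\rho_1$ of the
roots of $\g_1$ is $W$-invariant, so $E=L_0(\mu-\kappa-2\rho_1)$ is
finite-dimensional. Since $M_0(\kappa)$ is simple, the module
$\Ind(E\otimes M_0(\kappa))$ has both a Verma flag and a dual Verma flag. Its
largest weight is $\mu$, so it has $T(\mu)$ as a summand. By (G1) and (G2),
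$T(\mu)$ is good.

The layer $T(\mu)^{[\mu]}$ has the maximal eigenvalue of $z$. An indecomposable
summand of this layer containing the weight $\mu$ has largest weight $\mu$, and
so is $P_\fl(\la)$. By Lemma \ref{lem:flag}, $\pi T(\mu)$ has a $\Delta$-flag
beginning with $\Delta(\la)$. By \eqref{eq:nabla}, it also has a
$\ov\nabla$-flag.

By (G3), $T(\mu)$ has no non-zero quotient in $\mc I$. It has no non-zero
submodule in $\mc I$ either, by \eqref{eq:finite}, because it is free over
$U(\mf n_0^-)$. Hence $\End_{\OI}(\pi T(\mu))=\End_{\mc O}(T(\mu))$ is local,
and $\pi T(\mu)$ is indecomposable.

Suppose that $T'$ also has the stated properties. By Lemma \ref{lem:ext}, the
identity of $\Delta(\la)$ extends to morphisms $T'\to\pi T(\mu)$ and
$\pi T(\mu)\to T'$. Neither composite is nilpotent, so both are invertible by
Fitting's lemma.
\end{proof}

\section{Categorification of the $q$-symmetrized Fock space}\label{sec:cat}

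\subsection{Grothendieck groups}
For $\la=\sum_i\la_i\varepsilon_i$, define $f_\la\in\Z^{m|n}$ by
\[
f_\la(i)=\la_i+m-i+1\quad(i\le m),\qquad f_\la(i)=-\la_i+i-m\quad(i>m).
\]
This bijection turns the dot action into permutation of entries, and takes
$\Lambda(\nu)$ to $\Zm$.

The Grothendieck groups $[\mc O]$ and $[\OI]$ have bases $[L(\la)]$ and
$[\pi L(\la)]$, with $\la\in\Lambda(\nu)$ in the second case. We complete them
with respect to $\deg f_\la$, as we did the Fock space. Let $\hT_\Z$ and
$\hT_{\zeta,\Z}$ be the specializations at $q=1$ of the completed
$\Z[q,q^{-1}]$-spans of the $M_f$ and of the $\widetilde N_f$. By
\eqref{eq:phi}, $\phi_\zeta$ specializes to a surjection
$\hT_\Z\to\hT_{\zeta,\Z}$ of $\mf{sl}_\infty$-modules. Define continuous maps
\[
\psi:\hT_\Z\to\widehat{[\mc O]},\quad M_{f_\la}\mapsto[M(\la)];\qquad
\psi_\zeta:\hT_{\zeta,\Z}\to\widehat{[\OI]},\quad
\widetilde N_{f_\la}\mapsto[\ov\nabla(\la)].
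\]
A composition factor $L(\mu)$ of $M(\la)$ satisfies
$\deg f_\mu\le\deg f_\la$, with equality only for $\mu\in W\cdot\la$. Modulo
lower degrees, both maps are therefore given by direct sums of finite
unitriangular matrices. Hence both are bijective.

The Chevalley generators of $\mf{sl}_\infty$ act on $\widehat{[\mc O]}$ by
translation functors. These are the summands of $\C^{m|n}\otimes-$ and
$(\C^{m|n})^*\otimes-$ given by generalized eigenspaces of the Casimir tensor.
They preserve $\mc I$ by \eqref{eq:finite}, and so act on $\OI$ as well. The
following theorem was conjectured in \cite{Br1} and proved in \cite{CLW}; see
also \cite{BLW}.

\begin{thm}[Cheng--Lam--Wang]\label{thm:BKL}
The map $\psi$ is an isomorphism of $\mf{sl}_\infty$-modules. For all $\la$, it
sends $T_{f_\la}$ to $[T(\la)]$ and $L_{f_\la}$ to $[L(\la)]$.
\end{thm}

\subsection{Categorification}

\begin{thm}\label{thm:B}
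\leavevmode
\begin{itemize}
\item[(1)] The map $\psi_\zeta$ is an isomorphism of $\mf{sl}_\infty$-modules.
For $\la\in\Lambda(\nu)$,
\[
\psi_\zeta(N_{f_\la})=[\Delta(\la)],\qquad
\psi_\zeta(\mc T_{f_\la})=[T^{\OI}(\la)],\qquad
\psi_\zeta(\mc L_{f_\la})=[\pi L(\la)].
\]
\item[(2)] The functors $\Ga$ and $F_\zeta$ categorify $\phi_\zeta$. That is,
after identifying $\mc W(\zeta)$ with $\OI$ through $\ov\Gamma_\zeta$, we have
\[
[\Ga]\circ\psi=[F_\zeta]\circ\psi=\psi_\zeta\circ\phi_\zeta.
\]
\end{itemize}
\end{thm}
\begin{proof}
Let $\la\in\Lambda(\nu)$ and $\mu\in W_\nu\cdot\la$. By \eqref{eq:nabla}, we
have $[\pi M(\mu)]=[\ov\nabla(\la)]$. By \eqref{eq:phi}, we have
$\phi_\zeta(M_{f_\mu})=\widetilde N_{f_\la}$ at $q=1$. Hence
\begin{equation}\label{eq:square}
[\pi]\circ\psi=\psi_\zeta\circ\phi_\zeta.
\end{equation}
Together with Theorem \ref{thm:A}, this proves (2).

The maps $[\pi]$, $\psi$ and $\phi_\zeta$ commute with the Chevalley
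generators, and $\phi_\zeta$ is surjective. So $\psi_\zeta$ commutes with them
too. The Verma flag of $P_\fl(\la)$ gives
\[
[\Delta(\la)]=|W_\nu\cdot\la|\,[\ov\nabla(\la)]=\psi_\zeta(N_{f_\la}).
\]
Finally, $f_\la^+=f_{w_\nu\cdot\la}$. Evaluating \eqref{eq:square} at
$T_{f_\la^+}$ and $L_{f_\la}$, and using Proposition \ref{prop:can}, Theorem
\ref{thm:BKL} and Proposition \ref{prop:tilt}, we obtain
\[
\psi_\zeta(\mc T_{f_\la})=[\pi T(w_\nu\cdot\la)]=[T^{\OI}(\la)],\qquad
\psi_\zeta(\mc L_{f_\la})=[\pi L(\la)].\qedhere
\]
\end{proof}

\end{document}
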